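\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}

\title{Half-space KPP waves via subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Berestycki, Graham, Kim, and Mallein proved that the KPP equation in the Dirichlet half-space has one traveling wave of minimal speed, up to translation, and infinitely many of each larger speed.
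  We give a short analytic proof of their theorem.
  We build one minimal-speed wave from explicit barriers and use the mean value inequality to show that no other wave can cross it.
  The same barriers recover the tail of this wave and its logarithmic shift far from the boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the KPP equation in a half-space with absorbing boundary:
\begin{equation}
  \label{eq:KPP}
  \begin{cases}
    \partial_t u = \frac12 \Delta u + u - u^2 & \text{in } \HH^d,\\
    u = 0 & \text{on } \partial \HH^d,
  \end{cases}
\end{equation}
where $\HH^d := \R^{d-1} \times \R_+$ and $d \geq 2$.
J.~Berestycki, Graham, Kim, and Mallein~\cite{BGKM} determined the speeds at which the traveling waves of \eqref{eq:KPP} are unique.
We reprove their theorem using the maximum principle, Harnack's inequality, and the mean value inequality.

\subsection*{Motivation}

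On the line, the KPP equation has a single wave profile for each speed $c \geq \sqrt2$~\cite{KPP}.
In a cylinder with bounded cross-section, one proves uniqueness by finding the exact decay of an arbitrary wave and then sliding one wave over another~\cite{BN}.
When the cross-section is unbounded, this decay is much harder to determine, and uniqueness can fail.
In $\R^d$, Hamel and Nadirashvili~\cite{HN} constructed an infinite-dimensional family of fast waves, and showed that waves of speed $\sqrt2$ are planar.
For recent work on their classification conjecture, see~\cite{GWZ}; for the uniqueness of steady states in general domains, see~\cite{RT}.
In the half-space, H.~Berestycki and Graham~\cite{BeG} showed that waves exist precisely for $c \geq \sqrt2$.

The proof of half-space uniqueness in~\cite{BGKM} is the only earlier one we know.
It has two halves.
The analytic half shows that every minimal-speed wave obeys a tail bound called \emph{tameness}.
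It passes through monotonicity, a reduction to $d=2$, the planarity theorem of~\cite{HN}, a moving subsolution, and two applications of Warschawski's distortion estimates~\cite{War}.
The probabilistic half constructs the derivative martingale of branching Brownian motion killed on $\partial\HH^2$.
Following~\cite{AlM}, it then identifies each tame wave with the Laplace transform of the martingale limit.

Our proof uses neither half.
We need only \emph{one} tame wave, and we compare every other wave to it directly, in all dimensions at once.

\subsection*{Results}

Write $\bx = (x, \bx', y) \in \R \times \R^{d-2} \times \R_+$ for a point of $\HH^d$.
A profile $\Psi$ moving in the $x$-direction at speed $c$ satisfies
\begin{equation}
  \label{eq:main}
  \begin{cases}
    L_c \Psi := \frac12 \Delta \Psi + c\, \partial_x \Psi + \Psi = \Psi^2 & \text{in } \HH^d,\\
    \Psi = 0 & \text{on } \partial \HH^d.
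  \end{cases}
\end{equation}
By a \emph{solution} of \eqref{eq:main} we always mean a bounded nonnegative one in $C^2(\HH^d) \cap C(\overline{\HH^d})$.
Solutions are smooth up to the boundary by elliptic regularity.
Exactly two of them depend on $y$ alone~\cite[Lemma~6.1]{BeG}: the zero function and the positive bounded solution $\varphi$ of
\begin{equation*}
  \tfrac12 \varphi'' + \varphi - \varphi^2 = 0 \quad \text{on } \R_+, \qquad \varphi(0) = 0,
\end{equation*}
which increases from $0$ to $1$.
We adopt the definition of a wave used in~\cite{BGKM}.

\begin{definition}
  A solution of \eqref{eq:main} other than $0$ and $\varphi$ is called a \emph{traveling wave} of speed $c$.
\end{definition}

No monotonicity or behavior at infinity is assumed.
Our goal is the main theorem of~\cite{BGKM}.

\begin{theorem}
  \label{thm:unique}
  Let $d \geq 2$.
  Modulo translation, $\HH^d$ supports exactly one traveling wave of speed $c_* := \sqrt2$, and infinitely many traveling waves of each speed $c > c_*$.
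\end{theorem}

The heart of the proof is Proposition~\ref{prop:order}: at speed $c_*$, a tame solution is ordered with respect to every other solution.
Uniqueness follows by translating the tame wave until it touches a given one.

The minimal-speed wave $\Phi$ depends only on $(x,y)$.
With little extra work, our barriers also give the asymptotics of $\Phi$ discovered in~\cite{BGKM}.
Let $w$ be the one-dimensional wave of speed $c_*$, which decreases from $1$ to $0$.
Its classical tail expansion (see, e.g.,~\cite{HNRR}) lets us translate it so that $w(x) = [x + O(1)]\e^{-\sqrt2 x}$ for $x > 0$.

\begin{theorem}
  \label{thm:asymptotics}
  After a translation, the minimal-speed wave satisfies
  \begin{equation}
    \label{eq:tail}
    \Phi(x,y) = \big[x - \tfrac{1}{\sqrt2} \log_+ |(x,y)| + O(1)\big]\, y\, \e^{-\sqrt2 x}
  \end{equation}
  uniformly on $\{x > \frac{1}{\sqrt2}\log_+ y\}$.
  Moreover, $\Phi\big(x + \frac{1}{\sqrt2}\log y, y\big) \to w(x)$ uniformly in $x$ as $y \to \infty$.
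\end{theorem}

We do not revisit the martingale formulas of~\cite{BGKM} or its description of the faster waves as $y \to \infty$.
The proofs below use no result of that paper, but several ingredients come from it: the tilt by $\e^{\sqrt2 x}$, the role of tameness and of the harmonic function $xy$, the conformal coordinate \eqref{eq:zeta}, and the modes $\e^{-\lambda x}\sinh(\mu y)$.
Our change of dimension \eqref{eq:lift} is the analytic form of the Doob transform from killed Brownian motion to the three-dimensional Bessel process, which appears there in the spine decompositions.
The two parts of Lemma~\ref{lem:density} are classical.
In our setting the first acts as a weak form of the Ahlfors--Heins theorem~\cite{AH}, and the second is a growth lemma in the style of Landis~\cite{Landis}.

\subsection*{Organization}

Section~\ref{sec:construction} constructs all the waves we need.
Section~\ref{sec:uniqueness} proves the ordering property and Theorem~\ref{thm:unique}, and closes with an extension to other reactions.
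Section~\ref{sec:asymptotics}, on which Theorem~\ref{thm:unique} does not depend, proves Theorem~\ref{thm:asymptotics}.
Throughout, $Q := \{\bx \in \HH^d : x > 0\}$ is the quarter-space, and $f \lesssim g$ means $f \leq Cg$ for a constant $C$ that may depend on $d$ and on the solutions at hand.

\section{Constructions of waves by barriers}
\label{sec:construction}

In this section, we produce one tame wave of speed $c_*$ and a continuum of waves of each larger speed.

\subsection{Maximal solutions}

Let $\psi \geq 0$ be bounded and continuous on $\overline{\HH^d}$.
We call $\psi$ a \emph{supersolution} if $L_c\psi \leq \psi^2$ in the sense of distributions, and a \emph{subsolution} if $L_c \psi \geq \psi^2$ and $\psi|_{\partial\HH^d} = 0$.
By Kato's inequality, the minimum of two smooth supersolutions is a supersolution.
Likewise, if $\psi$ is smooth where it is positive, it suffices to check $L_c\psi \geq \psi^2$ there.
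We recall the standard monotone method~\cite{Sat}.

\begin{lemma}
  \label{lem:maximal}
  Given a supersolution $\overline\Psi$, there is a solution $\Psi \leq \overline\Psi$ that lies above every subsolution $\underline\Psi \leq \overline\Psi$.
  We call it the \emph{maximal solution} below $\overline\Psi$.
\end{lemma}

\begin{proof}
  Solve $\partial_t u = L_c u - u^2$ with Dirichlet conditions and $u(0,\cdot) = \overline\Psi$.
  By the comparison principle for bounded solutions, $u$ is nonincreasing in $t$ and stays above every such $\underline\Psi$, including $0$.
  By parabolic estimates, its limit as $t \to \infty$ solves \eqref{eq:main}.
\end{proof}

\begin{corollary}
  \label{cor:range}
  Every solution $\Psi$ satisfies $\Psi \leq \varphi < 1$.
  If $\Psi$ is a traveling wave, then $0 < \Psi < \varphi$ in $\HH^d$.
\end{corollary}

\begin{proof}
  The constant $\max\{1, \sup \Psi\}$ is a supersolution.
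  The maximal solution below it dominates $\Psi$ and $\varphi$.
  By maximality it is invariant under translations in $(x,\bx')$, so it equals $\varphi$.
  The strong maximum principle gives the strict inequalities.
\end{proof}

\subsection{A tame minimal-speed wave}

When $c = c_*$, the function $\Psi$ satisfies $L_c \Psi = \Psi^2$ if and only if its \emph{tilt} $\Theta := \e^{\sqrt2 x}\Psi$ satisfies
\begin{equation}
  \label{eq:tilt}
  \tfrac12 \Delta \Theta = \e^{-\sqrt2 x}\Theta^2,
\end{equation}
and the corresponding inequalities are equivalent as well.
We call $\Psi$ \emph{tame} if $\Theta \lesssim (1 + x_+)(1+y)$.
Translates of tame functions are tame.

\begin{proposition}
  \label{prop:critical}
  There is a tame traveling wave $\Phi = \Phi(x,y)$ of speed $c_*$.
  It is nonincreasing in $x$, with $\Phi(-\infty, y) = \varphi(y)$ and $\Phi(+\infty, y) = 0$.
\end{proposition}

\begin{proof}
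  Since $(1+x)(1+y)$ is harmonic,
  \begin{equation*}
    \overline\Phi := \min\big\{1,\, (1 + x_+)(1+y)\e^{-\sqrt2 x_+}\big\}
  \end{equation*}
  is a supersolution; note that it equals $1$ near every point of $\HH^d$ with $x \leq 0$.
  Let $\Phi$ be the maximal solution below $\overline\Phi$.
  Then $\Phi$ is tame and vanishes as $x \to +\infty$.
  The function $\overline\Phi$ is independent of $\bx'$ and nonincreasing in $x$, and by maximality so is $\Phi$.
  By elliptic estimates, $\Phi(-\infty, y)$ is a solution, so it equals $\varphi$ unless $\Phi \equiv 0$.
  It remains to find a nonzero subsolution below $\overline\Phi$.

  On $Q$, put $z := x + \mathrm{i} y$ and
  \begin{equation}
    \label{eq:zeta}
    \zeta = \xi + \mathrm{i}\eta := z - \tfrac{1}{\sqrt2}\log(1+z).
  \end{equation}
  Then $|\zeta'| \geq 1 - \frac{1}{\sqrt2} > \frac14$ and $\eta = y - \frac{1}{\sqrt2}\arctan\frac{y}{1+x}$.
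  Also,
  \begin{equation}
    \label{eq:zeta-bounds}
    \xi \leq x, \qquad \tfrac14 y \leq \eta \leq y, \qquad \eta\, \e^{-\sqrt2 x} = \frac{\eta\, \e^{-\sqrt2 \xi}}{|1+z|} \leq \e^{-\sqrt2 \xi}.
  \end{equation}
  Choose $A \geq 2$ so that $32\,\xi^2 \e^{-\sqrt2 \xi} \leq \e^{-\xi}$ whenever $\xi \geq A - 1$.
  Define
  \begin{equation*}
    \underline\Theta := \eta\,(\xi - A + \e^{-\xi})_+ \quad \text{in } \Omega := \{\bx \in Q : \xi > 0\},
  \end{equation*}
  and $\underline\Theta := 0$ elsewhere.
  Where $\underline\Theta > 0$, we have $\xi > A - 1$ and $\underline\Theta \leq \xi\eta$.
  In particular, $\underline\Theta$ is continuous and vanishes on $\partial\HH^d$.
  Since $\eta$ and $\xi\eta$ are harmonic, on $\{\underline\Theta > 0\}$ we find
  \begin{equation*}
    \tfrac12 \Delta\underline\Theta = \tfrac12 |\zeta'|^2 \eta\, \e^{-\xi} \geq \tfrac{1}{32}\eta\, \e^{-\xi} \geq \xi^2 \eta\, \e^{-\sqrt2\xi} \geq \e^{-\sqrt2 x}\underline\Theta^2.
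  \end{equation*}
  Thus $\underline\Phi := \e^{-\sqrt2 x}\underline\Theta$ is a nonzero subsolution.
  By \eqref{eq:zeta-bounds}, in $\Omega$ it is at most $\xi \e^{-\sqrt2\xi} \leq 1$ and at most $xy\,\e^{-\sqrt2 x}$.
  Hence $\underline\Phi \leq \overline\Phi$.
\end{proof}

\subsection{Faster waves}

Above the minimal speed, the usual pair of exponential barriers suffices.

\begin{proposition}
  \label{prop:fast}
  Let $c > c_*$.
  For each $\lambda$ in the nonempty interval $\big(c - \sqrt{c^2-2},\, 2/c\big)$, there are $\mu > 0$ and a traveling wave $\Phi_\lambda$ of speed $c$ such that $\Phi_\lambda(\bx) \sim \e^{-\lambda x}\sinh(\mu y)$ as $x \to +\infty$ with $(\bx', y)$ fixed.
\end{proposition}

\begin{proof}
  For such $\lambda$, the number $r := 2c\lambda - 2$ lies in $(\lambda^2, 2)$.
  Set $\mu := \sqrt{r - \lambda^2}$ and $m_s := \e^{-s\lambda x}\sinh(s\mu y)$.
  Then
  \begin{equation*}
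    L_c m_s = -\kappa_s m_s, \qquad \kappa_s := \tfrac12 (s-1)(2 - rs).
  \end{equation*}
  In particular, $L_c m_1 = 0$, so $\min\{1, m_1\}$ is a supersolution.

  Fix $1 < s < \min\{2, 2/r\}$, so that $0 < \kappa_s < 1$, and let $\psi := (m_1 - m_s/\kappa_s)_+$.
  Writing $\sinh t = \e^t (1 - \e^{-2t})/2$, we see that $m_s \geq m_1^s$.
  Where $\psi > 0$, we thus have $m_1 > m_1^s$, so $m_1 < 1$ and
  \begin{equation*}
    L_c \psi = m_s \geq m_1^s \geq m_1^2 \geq \psi^2.
  \end{equation*}
  Hence $\psi$ is a subsolution below $\min\{1, m_1\}$.
  Lemma~\ref{lem:maximal} gives a solution $\Phi_\lambda$ with $\psi \leq \Phi_\lambda \leq m_1$.
  As $x \to +\infty$ we have $m_s/m_1 \to 0$, so $\Phi_\lambda \sim m_1$.
  In particular, $\Phi_\lambda$ is neither $0$ nor $\varphi$.
\end{proof}

\section{Ordering and uniqueness at the minimal speed}
\label{sec:uniqueness}

We now fix $c = c_*$.
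The main result of this section is that no solution crosses a tame one.

\begin{proposition}
  \label{prop:order}
  Let $\Phi$ and $\Psi$ be solutions of \eqref{eq:main} with $c = c_*$.
  If $\Phi$ is tame, then $\Psi \leq \Phi$ in $\HH^d$ or $\Psi \geq \Phi$ in $\HH^d$.
\end{proposition}

\subsection{Strategy}

By \eqref{eq:tilt} and Corollary~\ref{cor:range}, the tilted difference $W := \e^{\sqrt2 x}(\Phi - \Psi)$ satisfies
\begin{equation}
  \label{eq:difference}
  \tfrac12 \Delta W = (\Phi + \Psi) W \qquad \text{and} \qquad |W| \leq \e^{\sqrt2 x}.
\end{equation}
So its positive and negative parts $W_\pm$ are subharmonic, and are bounded outside $Q$.
Suppose both are nonzero.
By tameness, $W_+$ grows no faster than the harmonic function $xy$.
This is the slowest growth that $Q$ allows, and it forces $W_+$ to be positive on nearly all of $Q$.
Then $W_-$ is confined to a set of density zero, so it must grow faster than any polynomial.
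A Harnack inequality rules this out.

To remove the boundaries, we regard $x$ and $y$ as radial variables in $\R^3$ and use the identity
\begin{equation}
  \label{eq:lift}
  \Delta_Y \frac{g(|Y|)}{|Y|} = \frac{g''(|Y|)}{|Y|} \qquad \text{for } Y \in \R^3 \setminus \{0\}.
\end{equation}

\subsection{A polynomial Harnack inequality}

We first show that a tilted solution can lose only a polynomial factor as we move up and to the right.

\begin{lemma}
  \label{lem:Harnack}
  There is $\delta = \delta(d) \in (0,1]$ such that the tilt $\Theta$ of any solution $\Psi$ satisfies
  \begin{equation*}
    \Theta(\bx + \bh) \geq \delta\, \frac{h_x h_y}{|\bh|^{d+3}}\, \Theta(\bx)
  \end{equation*}
  for all $\bx \in \HH^d$ and all $\bh = (h_x, \bh', h_y) \in Q$ with $|\bh| \geq 1$.
\end{lemma}

\begin{proof}
  The function $U(x, \bx', Y) := \Theta(x, \bx', |Y|)/|Y|$ is nonnegative and locally Lipschitz on $\R^{d+2}$, because $\Theta$ is smooth up to $\partial\HH^d$ and vanishes there.
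  By \eqref{eq:tilt} and \eqref{eq:lift}, it solves $\frac12\Delta U = \Psi(x,\bx',|Y|)\, U$ off the subspace $\{Y = 0\}$.
  This subspace has codimension $3$, so the equation holds weakly on $\R^{d+2}$.
  Since $0 \leq \Psi \leq 1$, Harnack's inequality~\cite[Theorem~8.20]{GT} gives $\delta(d) \in (0,1]$ such that $U(\bp') \geq \delta U(\bp)$ whenever $|\bp - \bp'| \leq 1$.
  As $y + h_y \geq y$, it follows that
  \begin{equation}
    \label{eq:unit}
    \Theta(\bx + \bh) \geq \delta\, \Theta(\bx) \qquad \text{for } \bh \in \overline Q \text{ with } |\bh| \leq 1.
  \end{equation}

  Now fix $\bx$ and let $b(\bh) := \delta\, \Theta(\bx)\, h_x h_y |\bh|^{-d-3}$ on $D := \{\bh \in Q : |\bh| > 1\}$.
  Because $h_xh_y$ is harmonic and homogeneous of degree $2$,
  \begin{equation*}
    \Delta\big(h_x h_y |\bh|^{-N}\big) = N(N - d - 2)\, h_x h_y |\bh|^{-N-2}.
  \end{equation*}
  In $D$, we also have $\e^{-\sqrt2(x + h_x)}\, b \leq \Psi(\bx) |\bh|^{-d-1} \leq |\bh|^{-2}$.
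  Therefore
  \begin{equation*}
    \tfrac12 \Delta b = \tfrac{d+3}{2} |\bh|^{-2}\, b \geq \e^{-\sqrt2 (x + h_x)}\, b^2.
  \end{equation*}
  Comparing with \eqref{eq:tilt}, we see that $b - \Theta(\bx + \cdot\,)$ is subharmonic where it is positive.
  It is nonpositive on $\partial D$: on the unit sphere by \eqref{eq:unit}, and on $\partial Q$ because $b$ vanishes there.
  Since $b \to 0$ at infinity, the maximum principle gives $b \leq \Theta(\bx + \cdot\,)$ in $D$.
\end{proof}

\subsection{Potential theory}

Call a set $E \subset \R^n$ \emph{sparse} if $|E \cap B_R|/|B_R| \to 0$ as $R \to \infty$.
The upper limit of this ratio does not depend on the center of the balls.

\begin{lemma}
  \label{lem:density}
  Let $v \geq 0$ be continuous and subharmonic on $\R^n$, with $v \not\equiv 0$.
  \begin{enumerate}
  \item[(i)] If $v$ is bounded, then $\{v = 0\}$ is sparse.
  \item[(ii)] If $\int_{B_R} v$ grows at most polynomially in $R$, then $\{v > 0\}$ is not sparse.
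  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) For every $\bp \in \R^n$, the mean value inequality gives
  \begin{equation*}
    \frac{|\{v = 0\} \cap B_R(\bp)|}{|B_R|} \leq 1 - \frac{v(\bp)}{\sup v}.
  \end{equation*}
  Let $R \to \infty$, and then let $v(\bp) \to \sup v$.

  (ii) Let $I(R) := \int_{B_R} v$, which is positive for large $R$.
  The mean value inequality gives $v \leq I(2R)/|B_R|$ on $B_R$, so
  \begin{equation*}
    I(R) \leq \frac{|\{v > 0\} \cap B_R|}{|B_R|}\, I(2R).
  \end{equation*}
  If $\{v > 0\}$ were sparse, then $I(2R)/I(R) \to \infty$, and $I$ would outgrow every power of $R$.
\end{proof}

We can now carry out the strategy.

\begin{proof}[Proof of Proposition~\ref{prop:order}]
  Suppose that $W$ takes both signs.
  Translating $\Phi$ and $\Psi$ to the right by $a$ multiplies the values of $W$ by $\e^{\sqrt2 a}$.
  So we may assume that $W$ takes a value above $2$ and a value below $-2$.
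  By \eqref{eq:difference}, it does so in $Q$.

  Let $n := d + 4$.
  For $\bp = (X, \bx', Y) \in \R^3 \times \R^{d-2} \times \R^3 = \R^n$, define
  \begin{equation*}
    \pi(\bp) := (|X|, \bx', |Y|) \in \overline Q \qquad \text{and} \qquad v_\pm(\bp) := \frac{\big(\pm W(\pi(\bp)) - 2\big)_+}{|X|\,|Y|}.
  \end{equation*}
  Since $|W| \leq 1$ on $\partial Q$, the numerators vanish in a neighborhood of $\{|X||Y| = 0\}$, and we set $v_\pm = 0$ there.
  Thus $v_\pm$ are continuous on $\R^n$.
  By \eqref{eq:difference} and \eqref{eq:lift}, they are subharmonic where positive, and hence on all of $\R^n$.
  Neither vanishes identically, and $v_+ v_- = 0$.

  Because $\Phi$ is tame, $v_+ \lesssim (1 + |X|^{-1})(1 + |Y|^{-1})$.
  The right side has uniformly bounded averages over unit balls, so $v_+$ is bounded by the mean value inequality.
  By Lemma~\ref{lem:density}(i), $\{v_+ = 0\}$ is sparse.
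  So is its subset $\{v_- > 0\}$.

  It remains to bound the growth of $v_-$.
  Let $\Theta := \e^{\sqrt2 x}\Psi$.
  The set
  \begin{equation*}
    \big\{\bp : |X|, |Y| \in [2R, 3R],\ |\bx'| \leq R\big\}
  \end{equation*}
  fills a fixed fraction of $B_{5R}$.
  For large $R$, it therefore contains a point $\bp_R$ with $v_+(\bp_R) > 0$.
  At $\bx_R := \pi(\bp_R)$ we have $\Psi < \Phi$, so $\Theta(\bx_R) \lesssim R^2$ by the tameness of $\Phi$.
  Given $\bx \in Q$ with $|\bx| \leq R$, the vector $\bh := \bx_R - \bx$ satisfies $h_x, h_y \geq R$ and $|\bh| \leq 6R$.
  Hence Lemma~\ref{lem:Harnack} yields
  \begin{equation*}
    \Theta(\bx) \lesssim R^{d+1}\, \Theta(\bx_R) \lesssim R^{d+3}.
  \end{equation*}
  Since $-W \leq \Theta$, we obtain $v_- \lesssim R^{d+3}|X|^{-1}|Y|^{-1}$ on $B_R$.
  Thus $\int_{B_R} v_-$ grows at most polynomially, which contradicts Lemma~\ref{lem:density}(ii).
\end{proof}

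\begin{proof}[Proof of Theorem~\ref{thm:unique}]
  Proposition~\ref{prop:critical} provides a tame wave $\Phi$ of speed $c_*$.
  Let $\Psi$ be any wave of that speed, and fix $\bx_0 \in \HH^d$.
  By Corollary~\ref{cor:range}, $0 < \Psi(\bx_0) < \varphi(y_0)$.
  Since $\Phi(\,\cdot\,, y_0)$ runs from $\varphi(y_0)$ to $0$, we can translate $\Phi$ in $x$ so that it agrees with $\Psi$ at $\bx_0$.
  By Proposition~\ref{prop:order}, the difference $W$ in \eqref{eq:difference} has one sign.
  It vanishes at $\bx_0$, so $W \equiv 0$ by the strong maximum principle.
  Thus $\Psi$ is a translate of $\Phi$.

  For $c > c_*$, the waves $\Phi_\lambda$ of Proposition~\ref{prop:fast} have different exponential decay rates in $x$, so no two are translates of one another.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:unique} also holds, for waves with values in $[0,1]$, when $u - u^2$ is replaced by $f \in C^{1,\gamma}([0,1])$ with $0 < \gamma \leq 1$ such that
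  \begin{equation*}
    f(0) = f(1) = 0, \quad f > 0 \text{ on } (0,1), \quad f'(1) < 0, \quad f' \leq f'(0) = 1.
  \end{equation*}
  Indeed, $\varphi$ is still unique~\cite{BeG}, and $g(u) := u - f(u)$ is nondecreasing with $0 \leq g(u) \leq \min\{u, Mu^{1+\gamma}\}$ for some $M \geq 1$.
  The monotonicity of $g$ keeps tilted differences subharmonic where positive, and only the barriers change.
  In Proposition~\ref{prop:critical}, replace $\e^{-\xi}$ by $\e^{-\gamma\xi}$ and enlarge $A$.
  In Proposition~\ref{prop:fast}, take $s < 1 + \gamma$ and replace $1/\kappa_s$ by $M/\kappa_s$.
  In Lemma~\ref{lem:Harnack}, replace $d+3$ by any $N \geq 2 + 2/\gamma$ with $N(N-d-2) \geq 2M$.
  This covers concave reactions that do not arise from a branching process, but not the whole KPP class $f(u) \leq f'(0)u$ raised in~\cite{BGKM}.
\end{remark}

\section{Asymptotics of the minimal-speed wave}
\label{sec:asymptotics}

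The subsolution $\underline\Phi$ of Proposition~\ref{prop:critical} already has the tail \eqref{eq:tail}.
In this section, we match it with a supersolution.
We take $d = 2$ and keep the notation $z, \xi, \eta, \Omega, A$ from that proof.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
  On $Q \setminus \Omega$, we have $\sqrt2 x \leq \log|1+z| \leq x + y$.
  Hence $x \lesssim y$ and $\e^{\sqrt2 x} \leq |1+z| \lesssim 1 + y$ there.
  Since $\varphi(y) \lesssim y/(1+y)$ and $\eta \geq y/4$, there is $B > 0$ such that
  \begin{equation}
    \label{eq:edge}
    \e^{\sqrt2 x}\varphi(y) < B\eta \qquad \text{on } Q \setminus \Omega.
  \end{equation}
  Consider the function equal to $\min\{\varphi, (\xi + B)\eta\,\e^{-\sqrt2 x}\}$ in $\Omega$ and to $\varphi$ elsewhere.
  By \eqref{eq:edge}, it equals $\varphi$ near $\partial\Omega \cap \HH^2$.
  As $(\xi + B)\eta$ is harmonic, it is a supersolution.
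  It lies above $\underline\Phi$, because $\underline\Phi \leq \Phi \leq \varphi$ and $\underline\Theta \leq \xi\eta$ in $\Omega$.
  The maximal solution below it is therefore a traveling wave.
  By Theorem~\ref{thm:unique}, this wave is a translate of $\Phi$, which we again call $\Phi$.
  Thus
  \begin{equation*}
    (\xi - A)\eta \leq \e^{\sqrt2 x}\Phi \leq (\xi + B)\eta \qquad \text{in } \Omega.
  \end{equation*}
  In $\Omega$, we have $0 < \xi \leq x$ and $0 \leq y - \eta \leq y/(1+x)$, so $\e^{\sqrt2 x}\Phi = [\xi + O(1)]y$.
  The same holds on $\{x > \frac{1}{\sqrt2}\log_+ y\} \setminus \Omega$, where $|1+z| \lesssim 1+y$ gives $\xi = O(1)$ and \eqref{eq:edge} gives $\e^{\sqrt2 x}\Phi = O(y)$.
  Since $\xi = x - \frac{1}{\sqrt2}\log_+|z| + O(1)$ on $Q$, this proves \eqref{eq:tail}.

  Now let $y_k \to \infty$.
  By elliptic estimates, a subsequence of $\Phi\big(x + \frac{1}{\sqrt2}\log y_k,\, y + y_k\big)$ converges locally uniformly to some $\Phi_\infty \colon \R^2 \to [0,1]$ with $L_{c_*}\Phi_\infty = \Phi_\infty^2$.
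  By \eqref{eq:tail}, $\e^{\sqrt2 x}\Phi_\infty = x + O(1)$ uniformly on $\{x > 0\}$.
  Hence $\e^{\sqrt2 x}|\Phi_\infty - w|$ is bounded on $\R^2$, and it is subharmonic as in \eqref{eq:difference}.
  By Liouville's theorem it is constant, and letting $x \to -\infty$ shows that $\Phi_\infty = w$.
  So $\Phi\big(x + \frac{1}{\sqrt2}\log y, y\big) \to w(x)$ for every $x$.
  The convergence is uniform, because these functions are nonincreasing in $x$ with values in $[0,1]$, while $w$ is continuous and runs from $1$ to $0$.
\end{proof}

\end{document}
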